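\documentclass[reqno]{amsart}
\usepackage{amsmath,amssymb,amsthm,enumitem}
\usepackage[margin=1.1in]{geometry}
\usepackage{hyperref}
\numberwithin{equation}{section}
\newcommand{\sfrak}{\mathfrak{s}}
\newcommand{\veps}{\varepsilon}
\newcommand{\di}{\,\mathrm{d}}
\newcommand{\px}{\partial_x}
\newcommand{\OO}{\mathcal{O}}
\newcommand{\Sc}{\mathcal{S}}
\newcommand{\Bc}{\mathcal{B}}
\newcommand{\Sz}{\Sigma_{\tau_0}}
\newcommand{\Hor}{\mathcal{H}^+}
\newcommand{\hhyp}{h_{\mathrm{hyp}}}
\DeclareMathOperator{\Res}{Res}
\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[thm]{Definition}
\newtheorem{remark}[thm]{Remark}

\title[A short proof of Price's law for spin fields]{A short proof of Price's law for spin fields on a Schwarzschild background}
\author{Claude}
\date{Autonomous unpublished manuscript}

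\begin{document}
\allowdisplaybreaks

\begin{abstract}
Ma and Zhang determined the leading late-time term of the scalar field, the Maxwell field and linearized gravity on Schwarzschild, for all angular modes and uniformly from the event horizon to null infinity. We give a short, self-contained proof of their theorem, including its constants and the faster horizon decay predicted by Barack and Ori. After a Chandrasekhar transformation, the field is a high time derivative of a Legendre function plus a remainder. One energy identity and the inverse of one ordinary differential operator control this remainder. No decay estimate is taken from the literature.
\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

The exterior of a Schwarzschild black hole of mass $M>0$ carries the metric
\[
g=-\mu\di t^2+\mu^{-1}\di r^2+r^2(\mathrm{d}\theta^2+\sin^2\theta\di\varphi^2),\qquad \mu=1-2M/r .
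\]
We write $\Delta=r^2\mu$ and use the Hawking--Hartle tetrad
\[
\sqrt2\,l=\partial_t+\mu\partial_r,\qquad \sqrt2\,n=Y=\mu^{-1}\partial_t-\partial_r,\qquad \sqrt2\,r\,m=\partial_\theta+i\csc\theta\,\partial_\varphi .
\]
Let $v=t+r^*$, where $\mathrm{d}r^*=\mu^{-1}\mathrm{d}r$, and let $\tau=v-\hhyp(r)$ be a hyperboloidal time function as in Section \ref{sect:coord}. Its level sets $\Sigma_\tau$ run from the future event horizon $\Hor=\{r=2M\}$ to future null infinity.

\subsection{Heuristic Price's law}

Let $\Upsilon_0$ be a scalar wave, $\mathbf F$ a Maxwell field and $\mathbf W$ a linearized Weyl tensor. The other spin $s$ components are
\[
\Upsilon_{+1}=\mathbf F_{lm},\qquad \Upsilon_{-1}=\mathbf F_{\bar mn},\qquad \Upsilon_{+2}=\mathbf W_{lmlm},\qquad \Upsilon_{-2}=\mathbf W_{n\bar mn\bar m}.
\]
Put $\sfrak=|s|$, and let $(\Upsilon_s)_{m,\ell}$ be the coefficients of $\Upsilon_s$ in the orthonormal basis of spin-weighted spherical harmonics $Y^s_{m,\ell}(\cos\theta)e^{im\varphi}$, $\ell\ge\sfrak$, $|m|\le\ell$.

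Price \cite{Price} predicted that, for localized data, the $\ell$ mode decays like $\tau^{-2\ell-3}$ at fixed $r$. Barack and Ori \cite{BO} argued that one more power is gained on $\Hor$ when $s>0$. Ma and Zhang \cite{MZ} proved both predictions and found the leading term globally.

\subsection{Main results}

Define
\begin{equation}\label{eq:h}
h_{\sfrak,\ell}=\sum_{i=0}^{\ell-\sfrak}h_i\Big(\frac{2M}{r}\Big)^i,\qquad h_0=1,\qquad h_i=-\frac{(\ell-\sfrak+1-i)(\ell+1-i)}{i(2\ell+1-i)}\,h_{i-1}.
\end{equation}
Given $\ell_0\ge\sfrak$, let
\begin{gather*}
W_s=r^{\ell_0-\sfrak}\tau^{-\ell_0-1+s}v^{-\ell_0-1-s},\qquad \kappa=2^{2\ell_0+2}\frac{(\ell_0+\sfrak)!}{(2\ell_0+1)!},\\
\kappa_{\mathcal H}=(-1)^{\sfrak+1}2^{2\ell_0+3}\,\sfrak\,\frac{(\ell_0-\sfrak)!}{(2\ell_0+1)!}(2M)^{\ell_0-\sfrak+1}h_{\sfrak,\ell_0}(2M).
\end{gather*}
In the coordinates $(\tau,r)$, we measure the data on $\Sz$ by
\[
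\mathbf D_k=\sup\big\{(1+\ell)^kr^k|\partial_r^i\partial_\tau^{i'}(\Upsilon_s)_{m,\ell}(\tau_0,r)|:\ s=\pm\sfrak,\ i\le k,\ i'\le1,\ \text{all }m,\ell,r\big\}.
\]

\begin{thm}[Global late-time asymptotics; Ma--Zhang {\cite[Theorem 1.1]{MZ}}]\label{thm:main}
Let $j\in\mathbb N$, $\sfrak\in\{0,1,2\}$, $\ell_0\ge\sfrak$, $\tau_0\ge1$ and $0<\veps<\frac12$. There is an integer $k$ for which the following holds.
\begin{enumerate}[label=\arabic*)]
\item\label{pt:1} Suppose that the data of the spin $s=\pm\sfrak$ components on $\Sz$ are smooth and supported on $\ell\ge\ell_0$, and that $\mathbf D_k<\infty$. Define $C_m$ from the data by \eqref{eq:CI}, and put $\mathbf C_s=\sum_{|m|\le\ell_0}C_mY^s_{m,\ell_0}(\cos\theta)e^{im\varphi}$. The $C_m$ are the same for both signs of $s$. For $\tau\ge\tau_0$ and $r\ge2M$,
\begin{equation}\label{eq:main}
\Big|\partial_\tau^j\Big(\Upsilon_s-\kappa\,\mu^{\frac{\sfrak+s}2}h_{\sfrak,\ell_0}\mathbf C_s\,\partial_\tau W_s\Big)\Big|\le\mathbf D\,\tau^{-1-j-\veps}W_s .
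\end{equation}
On $\Hor$, for $\sfrak=1,2$,
\begin{equation}\label{eq:mainH}
\Big|\partial_\tau^j\Big(\Upsilon_{+\sfrak}-\kappa_{\mathcal H}\mathbf C_{+\sfrak}\,\partial_\tau^2v^{-2\ell_0-2}\Big)\Big|\le\mathbf D\,v^{-2\ell_0-4-j-\veps}.
\end{equation}
Here $\mathbf D$ is a fixed multiple of $\mathbf D_k$.
\item\label{pt:2} Suppose instead that smooth data, supported on $\ell\ge\ell_0$ and compactly supported in $2M<r<\infty$, are given on $\{t=t_0\}$. Then \eqref{eq:main} and \eqref{eq:mainH} hold for some finite $\mathbf D$, with
\begin{equation}\label{eq:Ct}
C_m=(-1)^{\ell_0-\sfrak}(\ell_0-\sfrak)!\,M\int_{2M}^\infty\mu^{-1}h_{\sfrak,\ell_0}r^{\ell_0+\sfrak}\big(r^2\partial_t+2\sfrak(r-3M)\big)(\Upsilon_{+\sfrak})_{m,\ell_0}\Big|_{t=t_0}\di r .
\end{equation}
\end{enumerate}
\end{thm}

\begin{remark}
\begin{enumerate}[label=\roman*)]
\item (Comparison of the statements). In \cite{MZ} the theorem is stated for some $\veps>0$, and the factor $M$ in \eqref{eq:Ct} appears as
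\[
-\frac{\lim_{r\to\infty}rh_{\sfrak,i,i}}{(2\ell_0+1)(2\ell_0+2)},\qquad i=\ell_0-\sfrak,
\]
where $h_{\sfrak,i,i}$ is a coefficient of their extended wave system. The two agree, because their derivation of that system gives
\[
\lim_{r\to\infty}rh_{\sfrak,i,i}=-\big[6i(i+2\sfrak+1)+2(\sfrak+1)(2\sfrak+1)\big]M+2i(i+2\sfrak)M=-(2\ell_0+1)(2\ell_0+2)M .
\]
The term in square brackets occurs in that derivation, though not in the recursion displayed before it.
\item (What is quoted). We use the Teukolsky equation \eqref{eq:TME} and its well-posedness, the Teukolsky--Starobinsky identity \eqref{eq:TSI}, and textbook facts on spherical harmonics and Legendre functions. The identity \eqref{eq:TSI} serves only to match the constants for the two signs of $s$.
\item (More general data). Ma and Zhang also treat data with a finite expansion at null infinity. Theorem \ref{thm:reg} and Remark \ref{rem:VNP} give the corresponding asymptotics for data that are smooth there. We do not pursue finite conformal regularity or the smallest $k$.
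\end{enumerate}
\end{remark}

\subsection{Outline of the proof}

\subsubsection{Overview of the approach}
Write $T=\partial_\tau$. There are four steps.
\begin{enumerate}[label=\Alph*)]
\item The Chandrasekhar transformation turns $\Upsilon_s$ into a solution $\Phi$ of the Regge--Wheeler equation, and it has an explicit inverse. All energy estimates concern this one scalar equation.
\item One weighted energy identity, commuted with $r\partial_r$ and $\tau T$, shows that solutions with bounded data and mildly decaying source decay like $\tau^{-\veps}$ where $r\sim\tau$. Each $T$ gains a factor $\tau^{-1}$. Inverting the stationary operator supplies the factor $(r/\tau)^{\ell_0+1}$ where $r\le\tau$.
\item We integrate $\Phi$ in time $\ell_0+2$ times. The data of the resulting solution are bounded, apart from one explicit multiple of $\log r$. The Minkowskian solution $Q_{\ell_0}(1+\tau/r)$ has the same logarithm. Hence
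\[
\Phi=T^{\ell_0+2}\big(\mathrm{const}\cdot\eta\,Q_{\ell_0}(1+\tau/r)+R\big),
\]
where $\eta$ is a polynomial in $1/r$ and step B) applies to $R$. The first term is the tail, in the whole exterior at once.
\item The inverse transformation gives \eqref{eq:main}. For $s>0$ it contains a factor $T$ on $\Hor$, and this gives \eqref{eq:mainH}.
\end{enumerate}

\subsubsection{Remarks on the most relevant works}
The proof in \cite{MZ} extends the method of Angelopoulos, Aretakis and Gajic \cite{AAG1,AAG2}, who introduced time integrals into this problem. It imports Morawetz estimates for the Teukolsky wave systems, builds extended systems whose size grows with $\ell$, and proves $r^p$ hierarchies up to $p<5$. It then proves almost sharp decay in two regions, integrates along characteristics, and matches across a curve $v-u=v^\alpha$. These stages are absent here. So is the spin-by-spin analysis of the time integral at the horizon.

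The closest precedents for step C) are the works of Gajic \cite{G} and Gajic--Kehrberger \cite{GK} on scalar equations. The idea of subtracting a global tail function, so that the difference admits further time integrals, is theirs. So is the emphasis on the conformal irregularity of these integrals. Hintz \cite{H} iterates the zero-energy inverse in a similar way on the Fourier side. The role of the logarithm in $r^*$ is long known in physics \cite{Price,CLSY}.

Step A) is due to Chandrasekhar \cite{Ch}, with physical-space versions in \cite{DHR,Pa}. The multiplier in step B) adds the red-shift and $r^p$ multipliers of Dafermos and Rodnianski \cite{DR1,DR2} to a Morawetz multiplier; compare \cite{DHR} and the short proofs in \cite{HMV}. Commutation with $r\partial_r$ or with scaling appears in \cite{Sch,AAG1,Luk,MTT}. Trading powers of $r$ for powers of $\tau$ through the stationary operator appears in \cite{MTT,AAG3,MZ,LO}. Our contribution is an arrangement of these ideas that proves the full theorem, for all three fields and all modes, from a single energy estimate.

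\subsection{Other relevant works}
Donninger, Schlag and Soffer \cite{DSS} proved local decay for the Regge--Wheeler equation. Sharp asymptotics for higher scalar modes are in \cite{H,AAG3}. The Teukolsky equation on Kerr is treated by Ma and Zhang \cite{MZ2} and, with microlocal methods, by Millet \cite{Mi}. Luk and Oh \cite{LO} give a general theory of tails on dynamical backgrounds. Our argument relies on exact spherical symmetry and stationarity.

\subsection*{Overview of the paper}
Section \ref{sect:prel} fixes notation and inverts the stationary operator. Sections \ref{sect:TME} and \ref{sect:decay} carry out steps A) and B). Section \ref{sect:reg} carries out steps C) and D) for data that are smooth at null infinity. Section \ref{sect:flat} adds one time integral and proves Theorem \ref{thm:main}.

\section{Preliminaries}\label{sect:prel}

\subsection{Coordinates and foliation}\label{sect:coord}
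By scaling we take $2M=1$. Put
\[
x=1/r\in(0,1],\qquad \mu=1-x,\qquad w=x^2\mu,\qquad y=\tau x,\qquad \tilde v=\tau+2r .
\]
We work in the coordinates $(\tau,x)$, with $T=\partial_\tau$. A prime on a function of $x$ denotes $\px$. Let
\[
b=\mu\,\partial_r\hhyp-1,\qquad a=(1-b^2)/w=-r^2g(\nabla\tau,\nabla\tau).
\]
We use a conformally smooth hyperboloidal foliation, such as the one of \cite{ABBM} adopted in \cite{MZ}. This means that
\[
a,b\in C^\infty[0,1],\qquad a>0\text{ on }[0,1],\qquad b(0)=1,\qquad b(1)=-1 .
\]
In particular $|b|\le1$, $1-b=O(x^2)$ and $1+b=O(\mu)$. We normalize $\hhyp\ge0$. This is used only in Section \ref{sect:end}, to compare $v$ with $\tilde v$.

The derivatives in $x$ along outgoing and ingoing null rays are, respectively, $D_+$ and $D_-$, where
\[
D_\pm=\px+w^{-1}(b\mp1)T .
\]
The operators $\mu D_+$ and $x^2D_-$ have coefficients in $C^\infty[0,1]$, and
\begin{equation}\label{eq:Drel}
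wD_--wD_+=2T,\qquad D_-wD_+=D_+wD_- .
\end{equation}

\subsection{General conventions}
We identify a field with the \emph{family} $f=(f_{m,\ell})$ of its modes. These are smooth functions on $[\tau_0,\infty)\times(0,1]$, or on $(0,1]$. Put
\[
\lambda=\ell(\ell+1),\qquad \Lambda=(\ell+\sfrak)!/(\ell-\sfrak)! .
\]
\emph{The constant implicit in $\lesssim$ may grow polynomially in $\ell$.} Such losses are harmless in the following classes.

\begin{definition}
For a positive weight $W$, we write $f=\OO(W)$ if
\[
\sup\,(1+\ell)^kW^{-1}|(x\px)^i(\tau T)^jf_{m,\ell}|<\infty\qquad\text{for all }i,j,k,
\]
the supremum being over all points and modes. The same notation is used for a single function.

A time-independent family is \emph{regular} if $\px^kf=\OO(1)$ for all $k$, and \emph{flat} if $f=\OO(x^k)$ for all $k$. For $n\in\mathbb N$, the class $\Sc_n$ consists of the sums of a regular family and an $\OO(x^{n+1/2})$ family. The \emph{data} of $f$ are the restrictions of $f$ and $Tf$ to $\Sz$.
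\end{definition}

Note that $x^{n+1}\log x\in\Sc_n$ and $\px\Sc_{n+1}\subset\Sc_n$. For $f\in x^{-n}C^\infty$, $\Res f$ is the coefficient of $x^{-1}$ in the expansion of $f$ at $0$. Finally, $\Bc$ is the algebra of operators generated by $x\px$, $T$, $\lambda$ and $C^\infty[0,1]$. Its elements preserve each class $\OO(W)$.

\subsection{The Regge--Wheeler operator and its stationary part}
Let $U=\lambda+(1-\sfrak^2)x$. Since $\ell\ge\sfrak$, we have $U\ge x$. The Regge--Wheeler operator is
\begin{equation}\label{eq:P}
P=D_-wD_+-U=L+BT-aT^2,\qquad L=\px w\px-U\in\Bc,\qquad B=2b\px+b' .
\end{equation}
For every real $q$,
\begin{equation}\label{eq:Lx}
-Lx^q=\big[(\ell-q)(\ell+q+1)+((q+1)^2-\sfrak^2)x\big]x^q .
\end{equation}
Hence $Lp=0$, where
\[
p=x^{-\ell-1}\eta,\qquad \eta=\sum_{i=0}^{\ell-\sfrak}\eta_ix^i,\qquad \eta_0=1,\qquad \eta_i=-\frac{(\ell-\sfrak+1-i)(\ell+\sfrak+1-i)}{i(2\ell+1-i)}\,\eta_{i-1}.
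\]
Differentiating term by term and comparing with \eqref{eq:h} gives
\begin{equation}\label{eq:ph}
\px^{\sfrak}p=(-1)^{\sfrak}\frac{(\ell+\sfrak)!}{\ell!}\,r^{\ell+\sfrak+1}h_{\sfrak,\ell}.
\end{equation}
The function $p$ is positive on $(0,1]$. Indeed, $-wpp'=\int_x^1(wp'^2+Up^2)>0$ for $x<1$. If $p$ vanished to order $k\ge1$ at $x=1$, then $(wp')'=Up$ would vanish only to order $k-1$, which is impossible. We can therefore define
\begin{equation}\label{eq:G}
GF(x)=-p(x)\int_0^x\frac{1}{wp^2}(x_1)\int_{x_1}^1(pF)(x_2)\di x_2\di x_1 .
\end{equation}

\begin{lemma}[Inverse of $L$]\label{lem:G}
In \textup{(i)} and \textup{(ii)}, consider families supported on $\ell\ge\ell_1$, where $\ell_1\ge\sfrak$.
\begin{enumerate}[label=\textup{(\roman*)}]
\item If $-\ell_1-1<q<\ell_1$, then $G$ is a two-sided inverse of $L$ on $\OO(x^q)$. Each bound on $GF$ is linear in finitely many bounds on $F$.
\item If $0\le n<\ell_1$, then $G$ preserves $\Sc_n$.
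\item For a single mode, let $F\in C^\infty[0,1]$ and $N=\Res(pF)$. Then
\[
GF\in\frac{N}{2\ell+1}x^\ell\log x+\Sc_\ell .
\]
If $N=0$, then $GF\in C^\infty[0,1]$.
\end{enumerate}
\end{lemma}

\begin{proof}
(i) Fix a mode with $|F|\le x^q$. The inner integral in \eqref{eq:G} is $O((1-x_1)x_1^{q-\ell})$, and $wp^2$ is comparable to $\mu x^{-2\ell}$. So $GF$ is $O(x^q)$, is smooth up to $x=1$, and satisfies $LGF=F$. If $Lg=0$ and $g$ is smooth at $x=1$, then the constant $wp^2(g/p)'$ is zero, so $g$ is a multiple of $p$. Since $p$ is not $O(x^q)$, $G$ is also a left inverse.

To get uniformity in $\ell$, note that the bracket in \eqref{eq:Lx} is affine in $x$. Its values at the endpoints are $(\ell-q)(\ell+q+1)$ and $\ell^2-\sfrak^2+\ell+q+1$. So it exceeds some $c>0$ independent of $\ell\ge\ell_1$. As $-G$ has a positive kernel,
\[
|GF|\le-Gx^q\le c^{-1}GLx^q=c^{-1}x^q .
\]

It remains to bound derivatives of $g=GF$, using $(wg')'=H:=F+Ug$. For $x\le\frac12$, the mean value theorem gives a point of $[x,2x]$ where $|g'|\lesssim x^{q-1}$. Integrating $H$ from that point gives $|g'(x)|\lesssim x^{q-1}$, and the equation then bounds all $(x\px)^ig$. For $x\ge\frac12$, differentiate the identity $g'=-x^{-2}\int_0^1H(1-\sigma\mu)\di\sigma$ repeatedly.

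(ii) By \eqref{eq:Lx}, $L$ acts triangularly on $1,x,\dots,x^n$ modulo $x^{n+1}$, with nonzero integers on the diagonal. So for $F\in\Sc_n$ there is a regular family of polynomials $\pi$ with $F-L\pi=\OO(x^{n+1/2})$. By (i), $GF=\pi+G(F-L\pi)\in\Sc_n$.

(iii) Near $0$ we have $\int_x^1pF\in-N\log x+x^{-\ell}C^\infty$ and $1/(wp^2)\in x^{2\ell}(1+xC^\infty)$. Substituting in \eqref{eq:G} gives $GF\in\frac N{2\ell+1}(1+xC^\infty)x^\ell\log x+C^\infty$.
\end{proof}

\section{Teukolsky master equation and Chandrasekhar transformation}\label{sect:TME}

This section reduces each spin $s$ component to a solution of $P\Phi=0$.

\subsection{Teukolsky master equation and Teukolsky--Starobinsky identity}
Let $\psi_s=r^{\sfrak+s}\Upsilon_s$ and $\Psi_s=r\psi_s$. Each mode satisfies the Teukolsky equation \cite{T}
\begin{equation}\label{eq:TME}
\big(-\mu^{-1}r^2\partial_t^2+\partial_r\Delta\partial_r-(\ell+s)(\ell-s+1)+2s(r-M)Y-4sr\partial_t\big)\psi_s=0 .
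\end{equation}
The two components of one field are related by the Teukolsky--Starobinsky identity \cite{TP,ABBM}
\begin{equation}\label{eq:TSI}
Y^{2\sfrak}\psi_{+\sfrak}=\mathring\eth^{2\sfrak}\psi_{-\sfrak}+12M\,\mathbf 1_{\sfrak=2}\,\overline{T\psi_{-\sfrak}} .
\end{equation}
Here the angular operator $\mathring\eth^{2\sfrak}$ sends $Y^{-\sfrak}_{m,\ell}e^{im\varphi}$ to $\Lambda Y^{+\sfrak}_{m,\ell}e^{im\varphi}$.

In the coordinates $(v,r)$, where $D_-=-r^2\partial_r$, the substitution $\psi_s=r^{2s-1}f$ turns \eqref{eq:TME} into
\[
\Delta\partial_r^2f+(2sr+1-3s)\partial_rf+2r^2T\partial_rf+\big[(s-1)(s-(2s-1)x)-\lambda\big]f=0 .
\]
This is the first of the two equivalent equations
\begin{equation}\label{eq:TME2}
\Big(P-sw'D_-+\tfrac{s(s-1)}2w''\Big)(x^{2s}\Psi_s)=0,\qquad \Big(P+sw'D_++\tfrac{s(s+1)}2w''\Big)(\mu^{-s}\Psi_s)=0 .
\end{equation}
The second follows from $w^{-s}(P-sw'D_-)w^s=P+sw'D_++sw''$.

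\subsection{Chandrasekhar transformation and its inverse}
Write $s=\pm\sfrak$, with the upper sign if $s=0$, and define
\[
\alpha=\mu^{\frac{\sfrak-s}2}r\Upsilon_s,\qquad \Phi=D_\mp^{\sfrak}\alpha,\qquad \mathcal T=P-\sfrak w'D_\mp+\tfrac{\sfrak(\sfrak-1)}2w'' .
\]
By \eqref{eq:TME2}, $\mathcal T\alpha=0$.

\begin{lemma}\label{lem:Ch}
We have $PD_\mp^{\sfrak}=D_\mp^{\sfrak}\mathcal T$, and hence $P\Phi=0$. Moreover
\begin{equation}\label{eq:inv}
(\Lambda\mp6\,\mathbf 1_{\sfrak=2}T)\Upsilon_s=\mathcal D\Phi,\qquad\text{where }\mathcal D=x^{2\sfrak+1}\mu^{\frac{\sfrak+s}2}D_\pm^{\sfrak}.
\end{equation}
If $\Psi_s$ has regular (respectively flat) data, then all $T^j\Psi_s$ and $T^j\Phi$ are regular (respectively flat) on $\Sz$.
\end{lemma}

\begin{proof}
Equation \eqref{eq:inv} says that $w^{\sfrak}D_\pm^{\sfrak}\Phi=(\Lambda\mp6\,\mathbf 1_{\sfrak=2}T)\alpha$. The relations \eqref{eq:Drel} are symmetric under $D_+\leftrightarrow D_-$, $T\to-T$. So it suffices to prove the two identities for $s=1,2$.

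For $s=1$ we have $\mathcal T\alpha=wD_+\Phi-\lambda\alpha$, which gives both. For $s=2$, put $\beta=D_-\alpha$. For an arbitrary function $\alpha$, \eqref{eq:Drel} gives successively
\[
\mathcal T\alpha=(wD_+-w')\beta-(\lambda-2+3x)\alpha,\qquad D_-\mathcal T\alpha=wD_+\Phi-(\lambda-3x)\beta-3\alpha,\qquad D_-^2\mathcal T\alpha=P\Phi .
\]
When $\mathcal T\alpha=0$, the first two of these yield
\begin{align*}
w^2D_+^2\Phi&=(wD_+-w')\big((\lambda-3x)\beta+3\alpha\big)\\
&=(\lambda-3x)(\lambda-2+3x)\alpha-3w\beta+3(w\beta-2T\alpha-w'\alpha)=\big(\lambda(\lambda-2)-6T\big)\alpha,
\end{align*}
and $\lambda(\lambda-2)=\Lambda$.

As an equation for $\Psi_s$, the first form in \eqref{eq:TME2} has smooth coefficients on $(0,1]$, and the second on $[0,1)$. The coefficient of $T^2$ is $-a\ne0$. This proves the claim for $T^j\Psi_s$. The claim for $T^j\Phi$ follows, because the operators $D_-^{\sfrak}x^{2\sfrak}$ and $D_+^{\sfrak}\mu^{\sfrak}$ have coefficients in $C^\infty[0,1]$.
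\end{proof}

\section{Weak decay estimates}\label{sect:decay}

Call a family $f$ \emph{admissible} if $T^jf|_{\Sz}\in\Sc_0$ for all $j$. This section proves the following statement.

\begin{prop}\label{prop:decay}
Let $R$ be admissible and supported on $\ell\ge\ell_0$, with $PR=\OO(\tau^{-1}(1+y)^{-\ell_0-1})$. Then, for $0<\veps<\frac12$,
\[
R=\OO\big(\tau^{-\veps}\min\{y^{-1/2},y^{-\ell_0-1}\}\big).
\]
\end{prop}

We fix $\delta=(1-2\veps)/4$ and use the single spacetime norm
\[
\|f\|^2=\int_{\tau_0}^\infty\!\int_0^1x^{2\delta-1}|f|^2\di x\di\tau .
\]

\subsection{Energy and Morawetz estimate}
Trapping costs only powers of $\ell$, which our conventions allow. This keeps the multiplier simple.

\begin{lemma}\label{lem:energy}
For each mode and each smooth $f$,
\[
\|f\|^2+\|x\px f\|^2\lesssim\|Pf\|^2+\int_0^1\big(x^{2\delta}|\px f|^2+|Tf|^2+|f|^2\big)\big|_{\tau=\tau_0}\di x .
\]
\end{lemma}

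\begin{proof}
We may take $f$ real. Put $f_\pm=wD_\pm f$ and $V=wU$, so that $D_-f_+=D_+f_-=Uf+Pf$. Given functions $\zeta_\pm(x)$, define
\[
J_\pm=\zeta_\pm f_\pm^2\mp wff_\pm+\big(\zeta_\mp V\pm\tfrac12ww'\big)f^2 .
\]
The product rule gives
\begin{gather}
D_-J_+-D_+J_-+\mathcal K=2(\zeta_+f_+-\zeta_-f_--wf)Pf,\label{eq:id}\\
\mathcal K=-\zeta_+'f_+^2+2f_+f_-+\zeta_-'f_-^2+\big[((\zeta_+-\zeta_-)V)'+2V-(ww')'\big]f^2.\notag
\end{gather}
We choose
\[
\zeta_+=3+\xi+\vartheta x^{2\delta-2},\qquad \zeta_-=3-\xi+\vartheta x^2/\mu,\qquad
\xi=\begin{cases}1-\frac{17}{10}x,&\ell=0,\\[2pt] \frac23-(1+\gamma)x,&\ell\ge1,\end{cases}
\]
with small $\gamma,\vartheta>0$.

\emph{The bulk term.} The coefficient of $f^2$ in $\mathcal K$ is $K+\vartheta((x^{2\delta}\mu-x^4)U)'$, where
\[
K=2(\xi V)'+2V-(ww')' .
\]
For $\ell=0$ one finds $K=\frac25x^3$. For $\ell\ge1$ and $\gamma=0$,
\[
3K/x=2\lambda(2-3x)^2+2(1-\sfrak^2)x(2-3x)(3-4x)-3x(6-20x+15x^2).
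\]
This is nondecreasing in $\lambda$. In the lowest cases $(\sfrak,\lambda)=(0,2),(1,2),(2,6)$ it equals, respectively,
\[
\mu(16-38x+24x^2)+3x^3,\qquad \mu(16-50x+46x^2)+x^3,\qquad \mu(48-150x+120x^2)+3x^3 .
\]
The three quadratics have negative discriminant, so $K/x$ has a positive lower bound independent of $\ell$. This persists when $\gamma$ is a small multiple of $1/\lambda$.

Since $U'\ge-U$, the function $((x^{2\delta}\mu-x^4)U)'$ is positive on an interval $(0,x_0)$ independent of $\ell$. Elsewhere it is $O(1+\lambda)$. Take $\vartheta$ to be a small multiple of $1/(1+\lambda)$. As $-\xi'-1\gtrsim1$, we obtain
\begin{equation}\label{eq:bulk}
\mathcal K\gtrsim x^{2\delta-3}f_+^2+\mu^{-2}f_-^2+x^3f^2 .
\end{equation}

\emph{The boundary terms.} We have $J_\pm\ge0$, because $\zeta_\pm\ge2$, $w^2\le V$ and $|ww'|\le2V$. So $J_+D_--J_-D_+$ is a future-directed causal vector field, and it is smooth up to $x=1$. Integrate \eqref{eq:id} against $\mathrm{d}x\di\tau$ over the compact region $\{\tau\ge\tau_0,\ v\le v_1\}$. The fluxes through $\Hor$ and $\{v=v_1\}$ are nonnegative. The flux entering through $\Sz$ is at most
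\[
\int_0^1w^{-1}\big((1+b)J_++(1-b)J_-\big)\di x\lesssim\int_0^1\big(x^{-2}J_++\mu^{-1}J_-\big)\di x .
\]
This is bounded by the data term in the lemma, since $|f_+|\lesssim x^2(|\px f|+|Tf|)$ and $|f_-|\lesssim\mu(x^2|\px f|+|Tf|)$.

\emph{Conclusion.} By \eqref{eq:bulk}, the right side of \eqref{eq:id} is $\lesssim\mathcal K^{1/2}x^{\delta-1/2}|Pf|$. Apply Cauchy--Schwarz and let $v_1\to\infty$. This bounds $\iint\mathcal K$ by the right side of the lemma. Next, $2w\px f=(1+b)f_++(1-b)f_-$ gives $\|x\px f\|^2\lesssim\iint\mathcal K$. Finally $\|f\|$ is controlled by Hardy's inequality
\[
\int_0^1x^{2\delta-1}f^2\di x\lesssim\int_0^1\big(x^{2\delta+1}(\px f)^2+x^3f^2\big)\di x ,
\]
which follows from $\int_{x_1}^1\px(x^{2\delta}\mu f^2)\di x\le0$ on letting $x_1\to0$.
\end{proof}

\subsection{Commuted estimates}

\begin{lemma}\label{lem:comm}
If $R$ is admissible and $PR=\OO(\tau^{-1})$, then $R=\OO(x^{-\delta}\tau^{-1/2})$.
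\end{lemma}

\begin{proof}
Let $Z=\tau T$. Let $\mathcal F_n$ be the space of families $f$ such that, for all $i,j$ and all $k\le n$, the norms $\|(x\px)^iT^jZ^kf_{m,\ell}\|$ are finite and decrease faster than any power of $\ell$. It is preserved by $\Bc$. We claim that
\begin{equation}\label{eq:claim}
f\text{ admissible and }Pf\in\mathcal F_n\quad\Longrightarrow\quad f\in\mathcal F_n .
\end{equation}

\emph{The case $n=0$.} We bound $\|x^k\px^kT^jf\|$ by induction on $k$, for all $j$ at once. Since $T$ commutes with $P$, Lemma \ref{lem:energy} covers $k\le1$, and it suffices to write the step for $j=0$. Let $k\ge2$ and $g=\px^kf$. Differentiating \eqref{eq:P} $k-1$ times gives
\begin{equation}\label{eq:transport}
(w\px+2bT+kw')g=F_k .
\end{equation}
Here $F_k-\px^{k-1}Pf$ is a combination of the $\px^iT^jf$ with $i<k$ and $j\le2$, with coefficients of size $O(1+\lambda)$. So $\|x^{k-1}F_k\|$ is already controlled. On compact subintervals of $0<x<1$, so is $g$, by \eqref{eq:transport} with $k-1$ in place of $k$.

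For real $g$ and any $\zeta(x)$,
\[
\px(w\zeta g^2)+T(2b\zeta g^2)+\big[(2k-1)w'\zeta-w\zeta'\big]g^2=2\zeta gF_k .
\]
Take $\zeta=x^{2k-2+2\delta}$ near $0$ and $\zeta=-1$ near $1$, cut off so that $\zeta b\ge0$ and $\zeta(2b-\mu)\ge0$ everywhere. The bracket is asymptotic to $(2k-2\delta)x^{2k-1+2\delta}$ at $0$ and equals $2k-1$ at $1$.

Integrate over $\{\tau\ge\tau_0,\ \tau+r\le\tau_1\}$. There is no flux through $x=1$. The flux through $\tau+r=\tau_1$ has the sign of $\zeta(2b-\mu)$ and can be dropped. The initial flux is controlled because $g|_{\Sz}=\OO(x^{1/2-k})$. Cauchy--Schwarz and $\tau_1\to\infty$ now bound $\|x^kg\|$.

\emph{From $n$ to $n+1$.} By \eqref{eq:P}, $[P,Z]=BT-2aT^2$, that is,
\[
PZ=(Z+1)P-L-aT^2 .
\]
Suppose $Pf\in\mathcal F_{n+1}$. By induction $f\in\mathcal F_n$, so $PZf\in\mathcal F_n$. Since $Zf$ is admissible, $Zf\in\mathcal F_n$. This proves \eqref{eq:claim}.

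Every $\OO(\tau^{-1})$ family lies in all $\mathcal F_n$, and hence so does $R$. Now apply the Sobolev inequality to $x^\delta\tau^{1/2}R$ in the variables $(\log\tau,\log x)$.
\end{proof}

\subsection{Proof of Proposition \ref{prop:decay}}
We show that
\begin{equation}\label{eq:trade}
R=\OO(\tau^{-\veps-\delta}y^{-q})\qquad\text{for }\delta\le q<\ell_0+1 .
\end{equation}
The case $q=\delta$ is Lemma \ref{lem:comm}. Assume \eqref{eq:trade} for some $q$, and let $q\le q_1\le q+1$ with $q_1<\ell_0+1$. Consider
\[
LR-PR=-BTR+aT^2R .
\]
The left side is $\OO(\tau^{-\veps-\delta}y^{-q})$, and the right side is $\OO(\tau^{-\veps-\delta}y^{-q-1})$. So both are $\OO(\tau^{-\veps-\delta}y^{-q_1})$. By the hypothesis on $PR$, so is $LR$. Lemma \ref{lem:G}(i), applied at fixed $\tau$ to $(\tau T)^jR=G(\tau T)^jLR$, gives \eqref{eq:trade} for $q_1$. Finitely many such steps reach any $q<\ell_0+1$.

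To conclude, take $q=\frac12$ and $q=\ell_0+1-\delta$, and use $y\le\tau$.\qed

\section{Price's law for data smooth at null infinity}\label{sect:reg}

We first find the tail of a Regge--Wheeler field with regular data, and then transfer it to $\Upsilon_s$. Put
\[
\Omega=\Big(\frac r{\tau\tilde v}\Big)^{\ell_0+1},\qquad z_+=\frac{x\tilde v}\tau=x+\frac2\tau,\qquad z_-=\frac{x\tau}{\tilde v}=x-\frac2{\tilde v}.
\]
For a solution $\phi$ with regular data, define on the modes $\ell=\ell_0$
\[
N[\phi]=\Res\big(p\,(aT\phi-B\phi)|_{\Sz}\big),
\]
and set $N[\phi]=0$ on all other modes. This number plays the part of the Newman--Penrose constant.

\begin{prop}\label{prop:RW}
Let $P\phi=0$, with regular data supported on $\ell\ge\ell_0$. Then, for $0\le i\le\ell_0$,
\[
\px^i(\phi-A\eta\,\Omega)=\OO(\tau^{-\veps}z_+^{-i}\Omega),\qquad A=(-1)^{\ell_0}\frac{2^{2\ell_0+1}(\ell_0!)^2}{(2\ell_0+1)!}N[\phi].
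\]
\end{prop}

\subsection{Proof of Proposition \ref{prop:RW}}\label{sect:RW}
The proof has three steps.

\smallskip
\textbf{Step 1. Time integrals.}
Let $\phi_0=\phi$, $g_0=\phi|_{\Sz}$ and $g_{-1}=T\phi|_{\Sz}$. For $1\le k\le\ell_0+1$ define
\begin{equation}\label{eq:TI}
g_k=G(ag_{k-2}-Bg_{k-1}),\qquad \phi_k=g_k+\int_{\tau_0}^\tau\phi_{k-1}\di\tau' .
\end{equation}
Then $T\phi_k=\phi_{k-1}$. Also $P\phi_k=0$, since $P\phi_k$ is independent of $\tau$ and vanishes on $\Sz$. We claim that $g_k$ is well defined and that
\begin{equation}\label{eq:gk}
g_k\in E_kx^{\ell_0+1-k}\log x+\Sc_{\ell_0+1-k},
\end{equation}
with constants $E_k$ supported on $\ell=\ell_0$.

For $k=1$, use Lemma \ref{lem:G}(iii) on $\ell=\ell_0$ and Lemma \ref{lem:G}(ii) on $\ell\ge\ell_0+1$. This gives $E_1=N[\phi]/(2\ell_0+1)$. Now assume \eqref{eq:gk} up to some $k\le\ell_0$, and put $n=\ell_0-k$. Then
\[
ag_{k-1}-Bg_k\in-2(n+1)E_kx^n\log x+\Sc_n .
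\]
Differentiating \eqref{eq:Lx} in $q$ gives, on $\ell=\ell_0$,
\[
L(x^n\log x)\in-(\ell_0-n)(\ell_0+n+1)x^n\log x+\Sc_n .
\]
By Lemma \ref{lem:G}(i) and (ii), \eqref{eq:gk} holds for $k+1$, with $E_{k+1}=\frac{2(n+1)}{(\ell_0-n)(\ell_0+n+1)}E_k$. Multiplying these factors, we find
\[
g_{\ell_0+1}\in E\log x+\Sc_0,\qquad E=\frac{2^{\ell_0}\ell_0!}{(2\ell_0+1)!}N[\phi].
\]

\textbf{Step 2. Removing the logarithm.}
The Legendre function $Q_\ell$ solves $((z^2-1)Q_\ell')'=\lambda Q_\ell$ on $z>1$, and $z^{\ell+1}Q_\ell$ is analytic at $z=\infty$. Moreover $Q_\ell+\frac12\pi_\ell(z)\log(z-1)$ is smooth at $z=1$, where $\pi_\ell$ is the Legendre polynomial, with $\pi_\ell(1)=1$. See \cite[Chapter 14]{DLMF}. Differentiating the equation $\ell$ times shows that $(z^2-1)^{\ell+1}Q_\ell^{(\ell+1)}$ is constant. Letting $z\to1$ shows that the constant is $(-1)^{\ell+1}2^\ell\ell!$.

Put $Q=Q_{\ell_0}(1+y)$, $X=\px T$ and $L_0=\px x^2\px-\ell_0(\ell_0+1)$. The facts above give
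\begin{equation}\label{eq:Q}
(L_0+2X)Q=0,\qquad T^{\ell_0+1}Q=(-1)^{\ell_0+1}2^{\ell_0}\ell_0!\,\Omega .
\end{equation}
Define $R=\phi_{\ell_0+1}+2E\eta Q$. Then
\[
T^{\ell_0+1}R=\phi-A\eta\,\Omega .
\]
The family $R$ is admissible. Indeed, the terms $E\log x$ cancel in $R|_{\Sz}$. For $j\ge1$ we have $T^jQ|_{\Sz}\in\Sc_0$. Also $g_k\in\Sc_0$ for $k\le\ell_0$, and all $T^j\phi|_{\Sz}$ are regular by the equation.

To estimate $PR=2E\,P(\eta Q)$, use \eqref{eq:Q} to write
\[
P(\eta Q)=(L\eta-\eta L_0)Q+(B\eta-2\eta\px-a\eta T)TQ ,
\]
where $\eta$ acts by multiplication. The second operator lies in $\Bc$. The first is a polynomial in $x\px$ whose smooth coefficients vanish at $x=0$. It annihilates $x^{-\ell_0-1}$, because $Lp=0$. Therefore
\begin{equation}\label{eq:PQ}
P(\eta Q)\in x\,\Bc\,(x\px+\ell_0+1)Q+\Bc\,TQ .
\end{equation}
For $y\le1$, both $xQ=\tau^{-1}yQ$ and $TQ$ are $\OO(\tau^{-1})$. For $y\ge1$, we have $(x\px+\ell_0+1)Q=\OO(y^{-\ell_0-2})$ and $TQ=\OO(\tau^{-1}y^{-\ell_0-1})$. Hence $PR=\OO(\tau^{-1}(1+y)^{-\ell_0-1})$, and Proposition \ref{prop:decay} applies to $R$.

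In the region $y\ge1$, $z_+$ is comparable to $x$ and $\Omega$ to $(\tau y)^{-\ell_0-1}$. So Proposition \ref{prop:RW} is proved there.

\smallskip
\textbf{Step 3. The region $y\le1$.}
Consider the space
\[
\mathcal M=\Bc R+\Bc(E\,xQ)+\Bc(E\,TQ).
\]
Its elements are $\OO(\tau^{-\veps}y^{-1/2})$ for $y\le1$. It is invariant under $X$. Indeed, $X\Bc\subset\Bc X+\Bc$, so it suffices to check the three generators. Since $P\in2X+\Bc$, \eqref{eq:PQ} gives $XR\in\mathcal M$. By \eqref{eq:Q}, $X(xQ)=TQ-\frac12xL_0Q$ and $XTQ=-\frac12L_0TQ$, and $x\Bc=\Bc x$.

Thus, for $i\le\ell_0$ and $y\le1$,
\[
\px^{i+1}T^{\ell_0+1}R=T^{\ell_0-i}X^{i+1}R=\OO(\tau^{i-\ell_0-\veps}y^{-1/2}).
\]
Integrate this, and its $\tau T$ derivatives, in $x$ from $x=1/\tau$, where Step 2 applies. Since $\int_0^{1/\tau}y^{-1/2}\di x=2/\tau$, we get $\px^iT^{\ell_0+1}R=\OO(\tau^{i-\ell_0-1-\veps})$. This is the required bound, because here $z_+$ is comparable to $\tau^{-1}$ and $\Omega$ to $\tau^{-\ell_0-1}$.\qed

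\subsection{Global Price's law for the spin $s$ components}
Let $\widetilde W_s$ be $W_s$ with $\tilde v$ in place of $v$. Thus $\widetilde W_s=x^{2\sfrak+1}z_\pm^{-\sfrak}\Omega$.

\begin{thm}\label{thm:reg}
Let $\Psi_s$ have regular data supported on $\ell\ge\ell_0$. Suppose that $\Phi=T^n\phi$, where $n\in\{0,1\}$ and $\phi$ is as in Proposition \ref{prop:RW}. (For $n=0$ this always holds.) Form $\mathbf C_s$ from the constants
\begin{equation}\label{eq:CN}
C_m=(-1)^{\ell_0-\sfrak}\frac{\ell_0!\,(\ell_0-\sfrak)!}{2(\ell_0+\sfrak)!}N[\phi]_{m,\ell_0}.
\end{equation}
Then for every $j$, with implicit constants depending on the solution,
\begin{align}
\Big|T^j\Big(\Upsilon_s-\kappa\,\mu^{\frac{\sfrak+s}2}h_{\sfrak,\ell_0}\mathbf C_sT^n\widetilde W_s\Big)\Big|&\lesssim\tau^{-n-j-\veps}\widetilde W_s,\label{eq:reg}\\
\Big|T^j\Big(\Upsilon_s-\kappa_{\mathcal H}\mathbf C_sT^{n+1}\tau^{-2\ell_0-2}\Big)\Big|&\lesssim\tau^{-2\ell_0-3-n-j-\veps}\quad\text{on }\Hor,\text{ if }s>0.\label{eq:regH}
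\end{align}
\end{thm}

\begin{proof}
We insert Proposition \ref{prop:RW} into \eqref{eq:inv}. Regard $C=(C_m)$ as a family supported on $\ell=\ell_0$.

\emph{Computation of $\mathcal D\phi$.} Let $\hat D_+=\px$ and $\hat D_-=\px+2x^{-2}T$. Then
\begin{equation}\label{eq:hat}
\hat D_\pm^{\sfrak}(\phi-A\eta\Omega)=\OO(\tau^{-\veps}z_\pm^{-\sfrak}\Omega),\qquad
\mu^{\frac{\sfrak+s}2}(D_\pm^{\sfrak}-\hat D_\pm^{\sfrak})\phi=\OO(\tau^{-1}z_\pm^{-\sfrak}\Omega).
\end{equation}
For the upper sign, the first bound is Proposition \ref{prop:RW} with $i=\sfrak$. For the second, $\mu^{\sfrak}(D_+^{\sfrak}-\px^{\sfrak})$ has smooth coefficients and a factor $T$ in every term, while $\px^i\phi=\OO(z_+^{-i}\Omega)$ and $z_+\le3$. For the lower sign, $z_-^{-1}=x^{-1}+2x^{-2}\tau^{-1}$. So $\hat D_-$ maps $\OO(W)$ to $\OO(z_-^{-1}W)$, and $D_--\hat D_-=\OO(x^{-1})T$ maps it to $\OO(\tau^{-1}z_-^{-1}W)$.

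For the main term, note that
\[
\hat D_\pm x=\hat D_\pm z_\pm=1,\qquad \hat D_+\tau=\hat D_-\tilde v=0,\qquad \Omega=(\tau^2z_+)^{-\ell_0-1}=(\tilde v^2z_-)^{-\ell_0-1}.
\]
Hence $\hat D_\pm^{\sfrak}(\eta\Omega)=z_\pm^{-\sfrak}\Omega\,\Pi(x,z_\pm)$, where $\Pi$ is the polynomial
\[
\Pi(x,z)=z^{\ell_0+\sfrak+1}(\px+\partial_z)^{\sfrak}\big(\eta(x)z^{-\ell_0-1}\big).
\]
We have $z_\pm=x+\OO(\tau^{-1})$. By \eqref{eq:ph} and \eqref{eq:CN},
\begin{equation}\label{eq:AP}
A\,\Pi(x,x)=Ax^{\ell_0+\sfrak+1}\px^{\sfrak}p=\Lambda\kappa Ch_{\sfrak,\ell_0}.
\end{equation}
Together with \eqref{eq:hat}, this gives
\begin{equation}\label{eq:Dphi}
\mathcal D\phi=\Lambda\kappa C\mu^{\frac{\sfrak+s}2}h_{\sfrak,\ell_0}\widetilde W_s+\OO(\tau^{-\veps}\widetilde W_s).
\end{equation}

\emph{The horizon.} At $x=1$ we have $wD_+=-2T$ and $w'=-1$. So there $\mathcal D=-2T$ if $s=1$, and $\mathcal D=(wD_+-w')wD_+=-2T+4T^2$ if $s=2$. Evaluating $Lp=0$ and $(Lp)'=0$ at $x=1$ gives $\px^{\sfrak}p(1)=(-1)^{\sfrak}\Lambda p(1)/\sfrak$ for $\sfrak=1,2$. By \eqref{eq:AP}, it follows that $-2Ap(1)=\Lambda\kappa_{\mathcal H}C$. Proposition \ref{prop:RW} therefore gives
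\begin{equation}\label{eq:DphiH}
\mathcal D\phi|_{\Hor}=\Lambda\kappa_{\mathcal H}C\,T\tau^{-2\ell_0-2}+\OO(\tau^{-2\ell_0-3-\veps}),
\end{equation}
where only $\tau T$ derivatives are meant.

\emph{Solving \eqref{eq:inv}.} Let $\mathcal E$ be the difference in parentheses in \eqref{eq:reg} or \eqref{eq:regH}, and let $W$ be the corresponding right side for $j=0$. Applying $T^n$ to \eqref{eq:Dphi} or \eqref{eq:DphiH} gives
\[
(\Lambda\mp6\,\mathbf 1_{\sfrak=2}T)\mathcal E=H,\qquad H=\OO(W).
\]
For $\sfrak\le1$, divide by $\Lambda$. For $s=-2$,
\[
T^j\mathcal E(\tau)=e^{-\Lambda(\tau-\tau_0)/6}\,T^j\mathcal E(\tau_0)+\frac16\int_{\tau_0}^\tau e^{-\Lambda(\tau-\tau')/6}\,T^jH(\tau')\di\tau' .
\]
Here $T^j\mathcal E(\tau_0)=\OO(x)$ by Lemma \ref{lem:Ch}, and $W$ is comparable to $x$ on $\Sz$.

For $s=+2$, we first note that each mode of $\alpha$ is bounded. Indeed, $D_-^2\alpha=\Phi$ is bounded, $\alpha$ and $D_-\alpha$ are bounded on $\Sz$, and $D_-$ is the derivative in $x\in(0,1]$ along ingoing rays from $\Sz$. This excludes the homogeneous solution $e^{\Lambda\tau/6}$, so
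\[
T^j\mathcal E(\tau)=\frac16\int_0^\infty e^{-\Lambda\sigma/6}\,T^jH(\tau+\sigma)\di\sigma .
\]
At fixed $x$, the values of $\tau^{-j}W$ at two times $\tau,\tau'\ge1$ differ by a factor of at most a fixed power of $1+|\tau-\tau'|$. So both formulas bound $T^j\mathcal E$ by $\tau^{-j}W$.

All these bounds decrease rapidly in $\ell$. Since $|Y^s_{m,\ell}|\le(2\ell+1)^{1/2}$, we can sum over the modes.
\end{proof}

\begin{remark}\label{rem:VNP}
Suppose that the data are regular and $N[\Phi]=0$. By Lemma \ref{lem:G}(iii), the first time integral of the $\ell_0$ modes of $\Phi$ has regular data. So Theorem \ref{thm:reg} applies to these modes with $n=1$. It applies to the other modes with $n=0$ and $\ell_0+1$ in place of $\ell_0$. This gives a two-term profile of the form found in \cite[Section 6]{MZ}.
\end{remark}

\section{Price's law for rapidly decaying data}\label{sect:flat}

For flat data we can take $n=1$ in Theorem \ref{thm:reg}. We compute the resulting constant and then prove Theorem \ref{thm:main}.

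\subsection{The first time integral}

\begin{lemma}\label{lem:flat}
Let $P\Phi=0$, with flat data supported on $\ell\ge\ell_0$. Then $\Phi=T\phi$, where $\phi$ is as in Proposition \ref{prop:RW}, and on the modes $\ell=\ell_0$
\[
N[\phi]=I:=\int_0^1p\,(aT\Phi-B\Phi)|_{\Sz}\di x .
\]
\end{lemma}

\begin{proof}
Let $F=(aT\Phi-B\Phi)|_{\Sz}$, $g=GF$ and $\phi=g+\int_{\tau_0}^\tau\Phi\di\tau'$, as in \eqref{eq:TI}. Since $F$ is flat, \eqref{eq:G} shows that each mode of $g$ lies in $x^\ell C^\infty[0,1]$. For any $k$, the modes $\ell>k$ of $g$ form an $\OO(x^k)$ family, by Lemma \ref{lem:G}(i). So $g$ is regular.

Both $pa\Phi$ and $p(B-2\px)g$ are smooth at $0$. Hence $N[\phi]=-\Res(2pg')$. By \eqref{eq:G},
\[
2pg'=(pg)'+p^2(g/p)'=(pg)'-\frac1w\Big(I-\int_0^xpF\di x_1\Big).
\]
A derivative has no residue, and the last integral vanishes to infinite order. Therefore $N[\phi]=I\Res(1/w)=I$.
\end{proof}

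Since $\mathrm{d}r^*=-\mathrm{d}x/w$, the residue of $1/w$ is the coefficient $2M=1$ of $\log r$ in $r^*$. This is how the mass produces the tail.

\subsection{Proof of Theorem \ref{thm:main}}\label{sect:end}
We treat each sign of $s$ separately until the constants are matched.

\emph{Flat data.} By Lemmas \ref{lem:Ch} and \ref{lem:flat}, Theorem \ref{thm:reg} applies with $n=1$ and
\begin{equation}\label{eq:CI}
C_m=(-1)^{\ell_0-\sfrak}\frac{\ell_0!\,(\ell_0-\sfrak)!}{2(\ell_0+\sfrak)!}\int_0^1p\,(aT\Phi-B\Phi)_{m,\ell_0}\big|_{\Sz}\di x .
\end{equation}
It remains to replace $\tilde v$ by $v$. Since $\partial_r\hhyp=2+O(1/r)$ and $\hhyp\ge0$, the two are comparable, and $v/\tilde v=1+O((1+\log r)/\tilde v)=1+O(\tau^{-1/2})$. Now $T^{j+1}W_s$ is a linear combination of the terms $\tau^{-i}v^{-(j+1-i)}W_s$, $0\le i\le j+1$. So the replacement changes it by $O(\tau^{-j-3/2}W_s)$. In the same way, $\tau$ may be changed by a bounded function of $r$. On $\Hor$, $v-\tau$ is constant. This proves \eqref{eq:main} and \eqref{eq:mainH} with some finite $\mathbf D$.

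\emph{Data with $\mathbf D_k<\infty$.} Flat data supported on $\ell\ge\ell_0$ form a Fr\'echet space under the norms $\mathbf D_k$. At each spacetime point, the expression estimated in \eqref{eq:main} or \eqref{eq:mainH}, divided by its weight, is a continuous linear functional on this space. We have just shown that these functionals are pointwise bounded. By the uniform boundedness principle, they are all bounded by a multiple of a single $\mathbf D_k$. Choose $k$ so that this holds for up to $\max\{j,4\}$ time derivatives, and so that $\mathbf D_k$ also bounds the integrand of \eqref{eq:CI}.

Given smooth data with $\mathbf D_k<\infty$, multiply them by $\chi(r/r_1)$, where $\chi$ is a smooth cutoff equal to $1$ near $0$, and let $r_1\to\infty$. The norms stay bounded by a multiple of $\mathbf D_k$. The constants \eqref{eq:CI} converge by dominated convergence. By finite speed of propagation, the solution near a given point is eventually unchanged. So the estimates pass to the limit.

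\emph{The two signs give the same constants.} Let $C_m^\pm$ be the constants for $s=\pm\sfrak$. By \eqref{eq:main}, as $\tau\to\infty$ and locally uniformly in $r$,
\[
\tau^{2\ell_0+3}\psi_s\to-(2\ell_0+2)\kappa\,\Delta^{\frac{\sfrak+s}2}r^{\ell_0-\sfrak}h_{\sfrak,\ell_0}\mathbf C_s,\qquad \tau^{2\ell_0+3}T^i\psi_s\to0\quad(1\le i\le4).
\]
In the coordinates $(\tau,r)$ we have $Y=-\partial_r+(\partial_r\hhyp)T$. Multiply \eqref{eq:TSI} by $\tau^{2\ell_0+3}$ and pass to the limit in distributions. This gives
\[
C_m^+\,\partial_r^{2\sfrak}\big(\Delta^{\sfrak}r^{\ell_0-\sfrak}h_{\sfrak,\ell_0}\big)=\Lambda C_m^-\,r^{\ell_0-\sfrak}h_{\sfrak,\ell_0}.
\]
Comparing leading coefficients gives $C_m^+=C_m^-$. Point \ref{pt:1} is proved.

\emph{Data on $\{t=t_0\}$.} Choose a second hyperboloidal time function $\hat\tau$ whose function $b$ vanishes on an open interval containing the radial support of the data. Normalize it so that $\hat\tau=t-t_0+1$ there. By finite speed of propagation, the data on $\{\hat\tau=1\}$ are the given ones, extended by zero. So Theorem \ref{thm:reg} and Lemma \ref{lem:flat} apply with $\hat\tau$.

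Since $\hat\tau-\tau$ is a bounded function of $r$, the arguments above give \eqref{eq:main} and \eqref{eq:mainH} in $\{\tau\ge\tau_0,\ \hat\tau\ge1\}$. In the rest of $\{\tau\ge\tau_0\}$ they are trivial, because there $\tau$ is bounded and the solution has compact support.

It remains to evaluate $I=\int p\,\partial_t\Phi\,w^{-1}\mathrm{d}x$ at $t=t_0$, for $s=+\sfrak$. In the coordinates $(t,x)$,
\[
D_-=\px+w^{-1}\partial_t,\qquad P=L-w^{-1}\partial_t^2,\qquad \mathcal T=-w^{-1}(\partial_t^2+\sfrak w'\partial_t)+(\text{an operator in }x).
\]
Let $\Theta=\mathbf 1_{t\ge t_0}$, and pair distributions with functions using $\mathrm{d}x\di t$. Then $I=-\langle P(\Theta\Phi),p\rangle$. The distribution $\Theta\Phi-D_-^{\sfrak}(\Theta\alpha)$ has compact support, $P$ is formally self-adjoint, and $Pp=0$. So we may replace $\Theta\Phi$ by $D_-^{\sfrak}(\Theta\alpha)$. By Lemma \ref{lem:Ch},
\[
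I=-\big\langle D_-^{\sfrak}\mathcal T(\Theta\alpha),p\big\rangle=-(-1)^{\sfrak}\big\langle\mathcal T(\Theta\alpha),\px^{\sfrak}p\big\rangle=(-1)^{\sfrak}\int_0^1(\px^{\sfrak}p)\,(\partial_t\alpha+\sfrak w'\alpha)\big|_{t=t_0}\frac{\mathrm{d}x}w .
\]
Insert \eqref{eq:ph}, $\alpha=r\Upsilon_{+\sfrak}$, $w'=2(r-3M)/r^2$ and $|\mathrm{d}x|/w=\mathrm{d}r/\mu$. Since $M=\frac12$, formula \eqref{eq:CI} becomes \eqref{eq:Ct}. The powers of $M$ in \eqref{eq:Ct} and in $\kappa_{\mathcal H}$ for general mass follow by scaling. Point \ref{pt:2} is proved.\qed

\end{document}
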